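\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}

\title{A short proof of the stability inequalities for one-phase cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Firester, Tsiamis, and Wang that the one-phase Bernoulli cones $U_{n,k}$ with bi-orthogonal symmetry are unstable for $n \leq 6$ and strictly stable for $n \geq 7$.
A single identity, valid for all $n$ and $k$, places the first stability eigenvalue strictly between $1-n$ and $2-n$.
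The argument uses no case distinctions, estimates on roots, or numerical computations.
\end{abstract}

\maketitle

\section{Introduction}

We determine the stability of the one-phase analogues of Lawson's cones by means of one explicit test function.
The \textit{one-phase Bernoulli problem} asks for a non-negative function $u$ with
\begin{equation}\label{eqn:one-phase}
\Delta u = 0 \quad \text{in } \{u>0\}, \qquad |\nabla u| = 1 \quad \text{on } \partial\{u>0\}.
\end{equation}
These are the Euler-Lagrange equations of the functional $\cJ(u,B) = \int_B |\nabla u|^2 + \chi_{\{u>0\}}$ of Alt and Caffarelli~\cite{AC}.
Blow-ups of minimizers are homogeneous of degree one~\cite{Weiss}, so the regularity of the free boundary depends on which homogeneous solutions, or \textit{cones}, are stable.

Stable cones with smooth link are flat in dimensions $3$ and $4$, by Caffarelli-Jerison-Kenig~\cite{CJK} and Jerison-Savin~\cite{JS}, while De~Silva-Jerison~\cite{DSJ} found a singular minimizing cone in dimension $7$.
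Dimensions $5$ and $6$ are treated in the recent preprints~\cite{OpenAI,LZ}; see~\cite{FR} for a survey.
None of these classification results is used below.

Our subject is the following theorem of Firester-Tsiamis-Wang~\cite[Theorem~1.1]{FTW}.
We write points of $\bR^n$ as $(x,y) \in \bR^{n-k} \times \bR^k$ and set $\rho := \sqrt{|x|^2+|y|^2}$.

\begin{theorem}\label{thm:main}
Let $n \geq 3$ and $1 \leq k \leq n-2$.
The function
\[
f_{n,k}(t) := {}_2F_1\Bigl(\frac{n-1}{2}, -\frac12; \frac k2; t^2\Bigr)
\]
has exactly one zero $t_{n,k}$ in $(0,1)$.
Exactly one homogeneous $O(n-k) \times O(k)$-invariant solution of~\eqref{eqn:one-phase} is positive on $\{y=0\} \setminus \{0\}$.
It equals
\[
U_{n,k}(x,y) = c_{n,k}\, \rho\, f_{n,k}\bigl(|y|/\rho\bigr), \qquad c_{n,k} := \frac{1}{\sqrt{1-t_{n,k}^2}\,|f_{n,k}'(t_{n,k})|},
\]
on the cone $\Gamma_{n,k} = \{|y| \leq t_{n,k}\rho\}$ and vanishes elsewhere.
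The solution $U_{n,k}$ is unstable if $n \leq 6$ and strictly stable if $n \geq 7$.
\end{theorem}

Positivity along $\{y=0\}$ is implicit in~\cite[Lemmas~2.1 and~2.2]{FTW}, where the profile is normalized at $t=0$.
It cannot be omitted from the uniqueness assertion: for $k \geq 2$, the function $U_{n,n-k}(y,x)$ is another invariant solution.
The invariant solutions are classified in~\cite[Theorem~1.1]{FTZ}.

The first cases of Theorem~\ref{thm:main} were computed by Caffarelli-Jerison-Kenig~\cite{CJK}, for $k=1$, and by Hong~\cite{Hong}.
Engelstein-Restrepo-Zhao~\cite[\S~2.2]{ERZ} later analyzed the spectrum of the axisymmetric cones $U_{n,1}$.
The proof of strict stability in~\cite{FTW} divides the values of $k$ into several ranges.
It combines estimates on $t_{n,k}$, asymptotic expansions, and barriers for a Riccati equation with direct evaluation in dimensions up to $300$.
The instability for $n \leq 6$ is quoted there from the computations of~\cite{CJK,Hong}.

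We obtain both conclusions from a stronger statement about the first eigenvalue $\lambda_1(n,k)$ of the linearized problem on the link of $U_{n,k}$, defined in~\eqref{eqn:lambda}.

\begin{proposition}\label{prop:eigenvalue}
For all $n \geq 3$ and $1 \leq k \leq n-2$, we have
\[
n-2 < -\lambda_1(n,k) < n-1.
\]
\end{proposition}

Stability is decided by comparing $-\lambda_1$ with $(\frac{n-2}{2})^2$, which is at most $n-2$ for $3 \leq n \leq 6$ and exceeds $n-1$ for $n \geq 7$.
To prove Proposition~\ref{prop:eigenvalue}, we write down a positive function $g$ on the link that satisfies the linearized boundary condition exactly, together with
\begin{equation}\label{eqn:main-identity}
\Delta_{\bS^{n-1}}\, g = \bigl(n-1-(1-w)^2\bigr)\, g
\end{equation}
for an explicit function $w$ with values in $[0,1]$.
The function $g$ is built from the eigenvalues of $D^2U_{n,k}$.
Its boundary condition follows from the vanishing of $U_{n,k}$ alone, so we never need to locate the root $t_{n,k}$.

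The idea of building test functions from the eigenvalues of the Hessian comes from Jerison-Savin~\cite{JS}, who used it to prove instability.
Bounding a first eigenvalue by the range of $\Delta g/g$ is the classical method of Barta~\cite{Barta}, and the Riccati form of the linearized equation is also used in~\cite{FTW}.
The new ingredient here is the choice of $g$ and the resulting identity~\eqref{eqn:main-identity}.

\subsection{Decay of Jacobi fields}

For $n \geq 7$, let $\gamma_-(n,k) < \gamma_+(n,k)$ be the roots of $\gamma(\gamma+n-2) = \lambda_1(n,k)$.
These are the degrees of the positive homogeneous Jacobi fields on $U_{n,k}$; their role in generic regularity is explained in~\cite[\S~1.1]{FTW}.
The next result recovers~\cite[Proposition~1.2]{FTW}, which is used in~\cite{FTWcap} to construct barriers, and sharpens the bounds of~\cite[Proposition~1.4]{FTW}.

\begin{corollary}\label{cor:decay}
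Let $n \geq 7$ and $1 \leq k \leq n-2$.
Then $\gamma_+(n,k) \in (-2,-1)$ and $\gamma_-(n,k) \in (3-n,4-n)$.
Moreover, the positive harmonic function
\[
V_{n,k} := \rho^{4-n}\, {}_2F_1\Bigl(1, \frac{n-4}{2}; \frac k2; \frac{|y|^2}{\rho^2}\Bigr)
\]
satisfies $\partial_\nu V_{n,k} + H V_{n,k} < 0$ on $\partial\Gamma_{n,k} \setminus \{0\}$, where $\nu$ is the inward unit normal and $H$ is the mean curvature.
\end{corollary}

Proposition~\ref{prop:eigenvalue} also shows that $\lambda_1(n,n-2)$ is strictly decreasing in $n$.
This monotonicity and the inclusion $\gamma_+(n,n-2) \in (-2,-1)$ were predicted in~\cite[\S~1.1]{FTW} from numerical evidence.

\section{Preliminaries}

This section contains standard material: the spectral form of stability and the construction of the cones.
By a \textit{homogeneous solution} we mean a non-negative, Lipschitz, one-homogeneous function on $\bR^n$ that satisfies~\eqref{eqn:one-phase} away from the origin, where $|\nabla u|$ on the free boundary is the limit from the positive phase.

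\subsection{Stability of solutions}

Let $U$ be a homogeneous solution whose positive phase $\Omega$ has a smooth link $\Omega_S := \Omega \cap \bS^{n-1}$.
Let $\nu$ be the unit normal of $\partial\Omega$ pointing into $\Omega$, and let $H := \operatorname{div}_{\partial\Omega}\nu$.
Following~\cite{CJK,JS}, we call $U$ \textit{stable} if the second variation
\[
Q(\varphi) := \int_\Omega |\nabla\varphi|^2 - \int_{\partial\Omega} H\varphi^2
\]
is non-negative for all $\varphi \in C_c^\infty(\bR^n \setminus \{0\})$.
The first eigenvalue of the link is
\begin{equation}\label{eqn:lambda}
\lambda_1 := \inf\Bigl\{ \int_{\Omega_S} |\nabla\phi|^2 - \int_{\partial\Omega_S} H\phi^2 \; : \; \phi \in H^1(\Omega_S), \ \int_{\Omega_S}\phi^2 = 1 \Bigr\}.
\end{equation}
The infimum is attained by a function $\phi_1 \geq 0$, smooth up to the boundary, with $-\Delta_{\bS^{n-1}}\phi_1 = \lambda_1\phi_1$ in $\Omega_S$ and $\partial_\nu\phi_1 + H\phi_1 = 0$ on $\partial\Omega_S$.
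Green's formula therefore gives
\begin{equation}\label{eqn:green}
\int_{\Omega_S} \bigl(\Delta_{\bS^{n-1}}\, g + \lambda_1 g\bigr)\phi_1 = -\int_{\partial\Omega_S} (\partial_\nu g + Hg)\,\phi_1 \qquad \text{for all } g \in C^2(\overline{\Omega_S}).
\end{equation}

Applying~\eqref{eqn:lambda} on each sphere yields $Q(\varphi) \geq \int_\Omega \bigl( (\partial_\rho\varphi)^2 + \lambda_1\rho^{-2}\varphi^2 \bigr)$, with equality for $\varphi = \eta(\rho)\phi_1$.
In Hardy's inequality $\int_0^\infty (\eta')^2\rho^{n-1}\,d\rho \geq (\frac{n-2}{2})^2\int_0^\infty \eta^2\rho^{n-3}\,d\rho$ for $\eta \in C_c^\infty(0,\infty)$, the constant is sharp.
Hence
\begin{equation}\label{eqn:hardy}
\inf_\varphi \frac{Q(\varphi)}{\int_\Omega \rho^{-2}\varphi^2} = \Bigl(\frac{n-2}{2}\Bigr)^2 + \lambda_1 .
\end{equation}
Thus $U$ is unstable exactly when this number is negative.
As in~\cite{FTW}, we call $U$ \textit{strictly stable} when it is positive.

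\subsection{\texorpdfstring{$O(n-k)\times O(k)$}{O(n-k)xO(k)}-invariant cones}

From now on, we fix $n \geq 3$ and $1 \leq k \leq n-2$, and put
\[
p := n-k-1 \geq 1, \qquad q := k-1 \geq 0, \qquad \text{so that } \; p+q = n-2.
\]
Define $\theta \in [0,\frac\pi2]$ by $|x| = \rho\cos\theta$ and $|y| = \rho\sin\theta$, and let $s := \sin^2\theta$.
On the unit sphere $s = |y|^2$, so every smooth function of $s$ is smooth across $\{y=0\}$.
In what follows, primes denote derivatives in $\theta$.

The level sets of $\theta$ in $\bS^{n-1}$ are parallel hypersurfaces with area proportional to $\cos^p\theta\,\sin^q\theta$.
Hence an invariant function $u$ on the sphere satisfies
\begin{equation}\label{eqn:laplacian}
\Delta_{\bS^{n-1}} u = u'' - hu' = 4s(1-s)\,\partial_s^2u + 2(k-ns)\,\partial_su, \qquad h(\theta) := p\tan\theta - q\cot\theta.
\end{equation}
Likewise, along the boundary of a spherical domain $\{\theta<\theta_0\}$ we have
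\begin{equation}\label{eqn:boundary}
\partial_\nu = -\partial_\theta, \qquad H = h(\theta_0).
\end{equation}
Comparing~\eqref{eqn:laplacian} with the hypergeometric equation, we see that on $\{s<1\}$
\begin{equation}\label{eqn:hypergeometric}
\Delta_{\bS^{n-1}}\, {}_2F_1\bigl(A,B;\tfrac k2;s\bigr) = 4AB\; {}_2F_1\bigl(A,B;\tfrac k2;s\bigr) \qquad \text{whenever } \; A+B = \tfrac{n-2}{2}.
\end{equation}
In particular, $f(\theta) := f_{n,k}(\sin\theta)$ solves
\begin{equation}\label{eqn:ode}
f'' - hf' + (n-1)f = 0.
\end{equation}
By the definition of the hypergeometric series, for $s \in [0,1)$ we have
\begin{equation}\label{eqn:series}
f = \sum_{j \geq 0} F_j s^j, \qquad F_0 = 1, \qquad 2(j+1)F_{j+1} = \frac{2j+n-1}{2j+k}\,(2j-1)F_j.
\end{equation}
Note that $F_j<0$ for all $j \geq 1$.

\begin{lemma}\label{lemma:existence}
On $(0,\frac\pi2)$, we have $f'<0$, and $f$ has exactly one zero $\theta_0$.
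With $t_{n,k} = \sin\theta_0$, the function $U_{n,k}$ is the only homogeneous invariant solution that is positive on $\{y=0\} \setminus \{0\}$.
\end{lemma}

\begin{proof}
The signs of the $F_j$ give $f'<0$.
By Stirling's formula, $F_j \sim -Cj^{(n-k-4)/2}$ for some $C>0$.
Since $n-k \geq 2$, we get $\sum F_j = -\infty$, so $f$ decreases from $1$ to $-\infty$ and has a single zero $\theta_0$.
By~\eqref{eqn:ode}, the function $\rho f$ is harmonic, and its gradient has length $|f'(\theta_0)| = 1/c_{n,k}$ on $\{\theta=\theta_0\}$.
Thus $U_{n,k}$ is a solution.

Let $\rho\,u(\theta)$ be any solution with $u(0)>0$.
It is smooth near $\{y=0\} \setminus \{0\}$ and even in $y$, so $u'(0)=0$.
As long as $u$ stays positive it solves~\eqref{eqn:ode}, so $\cos^p\theta\,\sin^q\theta\,(u'f-uf')$ is constant.
Letting $\theta \downarrow 0$ shows that this constant is zero.
Hence $u = u(0)f$ on $[0,\theta_0]$, and the free boundary condition gives $u(0) = c_{n,k}$.

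It remains to show that $u$ vanishes for $\theta>\theta_0$.
The functions $u_1 := u\chi_{\{\theta<\theta_0\}}$ and $u_2 := u\chi_{\{\theta>\theta_0\}}$ are Lipschitz on $\bS^{n-1}$ and satisfy $-\Delta_{\bS^{n-1}}u_i = (n-1)u_i$ where they are positive.
Testing with $(u_i-\varepsilon)_+$ and letting $\varepsilon \downarrow 0$ gives $\int|\nabla u_i|^2 = (n-1)\int u_i^2$.
If $u_2 \not\equiv 0$, then some non-zero combination of $u_1$ and $u_2$ has mean zero.
This combination attains equality in the Poincar\'e inequality on $\bS^{n-1}$, so it is the restriction of a linear function.
That is impossible, because it is even.
\end{proof}

\section{Analysis of the linearized problem}

We look for a test function $g(\theta)>0$ through its logarithmic derivative $v = g'/g$.
By~\eqref{eqn:laplacian} and~\eqref{eqn:boundary},
\begin{equation}\label{eqn:log-derivative}
\Delta_{\bS^{n-1}}\, g = (v'+v^2-hv)\,g \quad \text{for } 0<\theta<\theta_0, \qquad \partial_\nu g + Hg = (h-v)\,g \quad \text{at } \theta = \theta_0.
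\end{equation}
We therefore want a function $v$ that agrees with $h$ at the zero of $f$, and for which $v'+v^2-hv$ is nearly constant.

\subsection{The eigenvalues of the Hessian}

Set
\[
a := f - f'\tan\theta, \qquad b := f + f'\cot\theta, \qquad \mu := f+f''.
\]
On the unit sphere, these are the eigenvalues of $D^2(\rho f)$ in the non-radial directions, with multiplicities $p$, $q$, and $1$.
We will only need the following relations, which follow from~\eqref{eqn:ode} and the definitions:
\begin{equation}\label{eqn:relations}
pa + qb + \mu = 0, \qquad (a-f)(b-f) = -(f')^2.
\end{equation}

\begin{lemma}\label{lemma:signs}
The functions $a$ and $b$ are smooth in $s \in [0,1)$ and satisfy $0 < -b \leq \frac pk\, a$.
At $s=0$, we have $a=1$ and $b=-\frac pk$.
\end{lemma}

\begin{proof}
Since $f' = 2\sin\theta\cos\theta\,\partial_sf$, we have $a = f - 2s\,\partial_sf$ and $b = a + 2\,\partial_sf$.
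Let $a_j := (1-2j)F_j$, so that $a_0=1$ and every $a_j$ is positive.
By~\eqref{eqn:series},
\[
a = \sum_{j \geq 0} a_js^j, \qquad b = \sum_{j \geq 0}\Bigl(1 - \frac{2j+n-1}{2j+k}\Bigr)a_js^j = -\sum_{j \geq 0}\frac{p}{2j+k}\,a_js^j.
\]
The claims follow by comparing coefficients.
\end{proof}

\subsection{A Riccati identity}

Where $f=0$, we have $\tan\theta = f'/b$ and $-\cot\theta = f'/a$.
We obtain $v$ by making these two substitutions in $h = p\tan\theta - q\cot\theta$.
That is, we define
\begin{equation}\label{eqn:definitions}
\sigma := -\frac pb - \frac qa, \qquad v := -f'\sigma, \qquad w := f\sigma.
\end{equation}
By construction,
\begin{equation}\label{eqn:v-boundary}
v(\theta_0) = h(\theta_0).
\end{equation}
By Lemma~\ref{lemma:signs}, the function $\sigma$ is smooth in $s$, with $\sigma \geq \frac{k-q}{a} = \frac1a > 0$ and $\sigma(0) = w(0) = 1$.

\begin{lemma}\label{lemma:riccati}
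On $(0,\theta_0]$, we have
\begin{align}
-f'\sigma' &= (1-w)(n-2+w) - v^2, \label{eqn:sigma}\\
v'+v^2-hv &= n-1-(1-w)^2. \label{eqn:riccati}
\end{align}
\end{lemma}

\begin{proof}
Differentiating the definitions gives $a' = (a-\mu)\tan\theta$ and $b' = (\mu-b)\cot\theta$.
Since $f'\tan\theta = f-a$ and $f'\cot\theta = b-f$, the functions $a$ and $b$ satisfy the same equation:
\[
-f'a' = (a-\mu)(a-f), \qquad -f'b' = (b-\mu)(b-f).
\]
As $\sigma' = pb'/b^2 + qa'/a^2$, it follows that
\begin{align*}
-f'\sigma' &= p\Bigl(1-\frac\mu b\Bigr)\Bigl(1-\frac fb\Bigr) + q\Bigl(1-\frac\mu a\Bigr)\Bigl(1-\frac fa\Bigr) \\
&= (n-2) + w + \mu\sigma + f\mu\Bigl(\frac{p}{b^2}+\frac{q}{a^2}\Bigr).
\end{align*}
The first relation in~\eqref{eqn:relations} says that $\mu = ab\sigma$.
Hence $\mu\sigma = ab\sigma^2$, and
\[
f\mu\Bigl(\frac{p}{b^2}+\frac{q}{a^2}\Bigr) = w\Bigl(\frac{pa}{b}+\frac{qb}{a}\Bigr) = -w\bigl((a+b)\sigma + n-2\bigr).
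\]
Substituting these expressions, we find
\[
-f'\sigma' = (n-2)(1-w) + w + \bigl(ab-(a+b)f\bigr)\sigma^2.
\]
By the second relation in~\eqref{eqn:relations}, $ab-(a+b)f = -f^2-(f')^2$.
The last term is therefore $-w^2-v^2$, which proves~\eqref{eqn:sigma}.

Next,~\eqref{eqn:ode} gives $v' = -f''\sigma - f'\sigma' = hv + (n-1)w - f'\sigma'$.
Together with~\eqref{eqn:sigma}, this yields
\[
v'+v^2-hv = (n-1)w + (1-w)(n-2+w) = n-1-(1-w)^2. \qedhere
\]
\end{proof}

For example, $(n,k) = (4,1)$ gives $f = \cos2\theta/\cos\theta$ and $\sigma = \cos\theta$, so $w = \cos2\theta$ and $v = \sin2\theta+\tan\theta$.
In this case $w$ decreases from $1$ to $0$ on $[0,\theta_0] = [0,\frac\pi4]$.
The same bounds on $w$ hold in general.

\begin{lemma}\label{lemma:w}
We have $0<w<1$ on $(0,\theta_0)$.
\end{lemma}

\begin{proof}
The lower bound holds because $f$ and $\sigma$ are positive.
At any point of $(0,\theta_0)$ where $w \geq 1$, equation~\eqref{eqn:sigma} and $f'<0$ give $\sigma' \leq 0$, and so $w' = f'\sigma + f\sigma' < 0$.
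Suppose that $w(\theta_*) \geq 1 = w(0)$ for some $\theta_* \in (0,\theta_0)$.
Then the maximum of $w$ over $[0,\theta_*]$ is attained at a point of $(0,\theta_*]$.
At that point $w \geq 1$ and $w' \geq 0$, a contradiction.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Proposition~\ref{prop:eigenvalue}]
Let $g(\theta) := \exp\int_0^\theta v$.
Since $\partial_s\log g = -\sigma\,\partial_sf$ is smooth in $s$, the function $g$ is smooth and positive on the closure of $\Omega_S = \{\theta<\theta_0\}$.
By~\eqref{eqn:log-derivative} and~\eqref{eqn:v-boundary}, it satisfies $\partial_\nu g + Hg = 0$ on $\partial\Omega_S$.
By~\eqref{eqn:log-derivative} and~\eqref{eqn:riccati}, it satisfies~\eqref{eqn:main-identity} for $\theta>0$, and hence on all of $\Omega_S$ by continuity.
Formula~\eqref{eqn:green} now becomes
\[
-\lambda_1(n,k) = n-1 - \frac{\int_{\Omega_S}(1-w)^2\,g\,\phi_1}{\int_{\Omega_S} g\,\phi_1}.
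\]
The weight $g\phi_1$ is non-negative and not identically zero, and $0<(1-w)^2<1$ almost everywhere by Lemma~\ref{lemma:w}.
The quotient therefore lies strictly between $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness were shown in Lemma~\ref{lemma:existence}.
By Proposition~\ref{prop:eigenvalue}, the constant in~\eqref{eqn:hardy} satisfies
\[
\frac{(n-1)(n-7)+1}{4} < \Bigl(\frac{n-2}{2}\Bigr)^2 + \lambda_1(n,k) < \frac{(n-2)(n-6)}{4}.
\]
It is negative for $3 \leq n \leq 6$, so $U_{n,k}$ is unstable in these dimensions.
It is positive for $n \geq 7$, so $U_{n,k}$ is strictly stable in all the others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
Let $P(\gamma) := \gamma(\gamma+n-2)$.
For $n \geq 7$, Proposition~\ref{prop:eigenvalue} gives
\[
P(-2) = 8-2n \leq 1-n < \lambda_1(n,k) < 3-n = P(-1).
\]
Hence $\gamma_+ \in (-2,-1)$ and $\gamma_- = 2-n-\gamma_+ \in (3-n,4-n)$.

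The function $G := {}_2F_1(1,\frac{n-4}{2};\frac k2;s)$ has positive Taylor coefficients, and $\Delta_{\bS^{n-1}}G = (2n-8)G$ by~\eqref{eqn:hypergeometric}.
Thus $V_{n,k} = \rho^{4-n}G$ is positive and harmonic on $\Gamma_{n,k} \setminus \{0\}$.
The quantity $\partial_\nu G + HG$ is constant on $\partial\Omega_S$, so~\eqref{eqn:green} gives
\[
-(\partial_\nu G + HG)\int_{\partial\Omega_S}\phi_1 = \bigl(2n-8+\lambda_1(n,k)\bigr)\int_{\Omega_S}G\,\phi_1 > 0.
\]
Therefore $\partial_\nu V_{n,k} + HV_{n,k} < 0$ on $\partial\Omega_S$, and by homogeneity on all of $\partial\Gamma_{n,k} \setminus \{0\}$.
\end{proof}

\begin{thebibliography}{FTW26b}

\bibitem[AC81]{AC}
H.~W. Alt and L.~A. Caffarelli,
\emph{Existence and regularity for a minimum problem with free boundary},
J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem[Bar37]{Barta}
J.~Barta,
\emph{Sur la vibration fondamentale d'une membrane},
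C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem[CJK04]{CJK}
L.~A. Caffarelli, D.~Jerison, and C.~E. Kenig,
\emph{Global energy minimizers for free boundary problems and full regularity in three dimensions},
Contemp. Math., vol.~350, Amer. Math. Soc., Providence, RI, 2004, pp.~83--97.

\bibitem[DSJ09]{DSJ}
D.~De~Silva and D.~Jerison,
\emph{A singular energy minimizing free boundary},
J. Reine Angew. Math. \textbf{635} (2009), 1--21.

\bibitem[ERZ25]{ERZ}
M.~Engelstein, D.~Restrepo, and Z.~Zhao,
\emph{On the asymptotic properties of solutions to one-phase free boundary problems},
arXiv:2511.08393 (2025).

\bibitem[FR26]{FR}
X.~Fern\'andez-Real,
\emph{Overview and recent progress on the classical Bernoulli free boundary problem},
arXiv:2611.26636 (2026).

\bibitem[FTW26a]{FTWcap}
B.~Firester, R.~Tsiamis, and Y.~Wang,
\emph{Area-minimizing capillary cones},
arXiv:2601.18794 (2026).

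\bibitem[FTW26b]{FTW}
B.~Firester, R.~Tsiamis, and Y.~Wang,
\emph{Stability inequalities for one-phase cones},
arXiv:2601.16966 (2026).

\bibitem[FTZ26]{FTZ}
B.~Firester, R.~Tsiamis, and Z.~Zhao,
\emph{Singularity models for the Bernoulli free boundary problem from isoparametric hypersurfaces},
arXiv:2609.31617 (2026).

\bibitem[Hon15]{Hong}
G.~Hong,
\emph{The singular homogeneous solutions to one phase free boundary problem},
Proc. Amer. Math. Soc. \textbf{143} (2015), 4009--4015.

\bibitem[JS15]{JS}
D.~Jerison and O.~Savin,
\emph{Some remarks on stability of cones for the one-phase free boundary problem},
Geom. Funct. Anal. \textbf{25} (2015), 1240--1257.

\bibitem[LZ26]{LZ}
Z.~Long and J.~Zhou,
\emph{Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem},
arXiv:2611.22799 (2026).

\bibitem[Ope26]{OpenAI}
OpenAI,
\emph{The critical dimension for one-phase Bernoulli minimizers},
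preprint (September 2026), available at \texttt{github.com/openai/math}.

\bibitem[Wei99]{Weiss}
G.~S. Weiss,
\emph{Partial regularity for a minimum problem with free boundary},
J. Geom. Anal. \textbf{9} (1999), 317--326.

\end{thebibliography}

\end{document}
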